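\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Cohomology of $\fsl_2$ Currents on Double Covers of the Line,\\
Local Operators of Seiberg--Witten Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
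\maketitle

\begin{abstract}
\noindent We compute the cohomology of the current algebra
$\fsl_2\ot\C[z,t]/(t^2-g(z))$, relative to $\fsl_2$, for $g=0$ and for every
nonconstant polynomial $g$. For $g=0$, this is the algebra of perturbative local
operators in the holomorphic-topological twist of pure $SU(2)$ Seiberg--Witten
theory, for which Khan has conjectured a description by generators and relations.
We prove that it is generated by the coefficients of an even field $X$ and an odd
field $Y$, with defining relations $X^2=XY=XY'=YY'=0$, and we give a basis and the
Poincar\'e series. For $g$ of degree $N\ge1$, we show that the odd cohomology
vanishes and that the $2k$-th Betti number is $\binom{k+N-2}{k}$, however singular
the curve $t^2=g(z)$ may be. This covers all singularities of type $A$. The proofs
combine a minimal model of the Chevalley--Eilenberg complex, its factorization over
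the symmetric powers of the line, and a bound on projective dimensions.
\end{abstract}

\section{Introduction}

The usual description of the cohomology of a current algebra $\g\ot A$ is in terms
of the cyclic homology of $A$. For $\mathfrak{gl}_\infty$ it is complete, by the
theorem of Loday, Quillen and Tsygan \cite{LQ}. For a fixed simple Lie algebra $\g$,
the problem goes back to Feigin \cite{Fe} and has been solved for few algebras $A$.
The affine line is covered by the work of Garland and Lepowsky \cite{GL}. Fishel,
Grojnowski and Teleman \cite{FGT} treat smooth affine curves, the algebras
$\C[z]/(z^N)$, and the superalgebra $\C[z,s]$ with $s$ odd. In each of these cases
the cohomology is a free graded commutative algebra.\medskip

For singular or nonreduced curves this pattern breaks down, see \cite{Te2}, and much
less is known. The first nonreduced example is the double line
$\C[z,t]/(t^2)$. It leads to the cohomology of $\g[z]$ with coefficients in the
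\emph{exterior} algebra of $\g[z]^*$, whereas $\C[z,s]$ leads to the symmetric
algebra. The same complex describes the perturbative local operators in the
holomorphic-topological twist of pure $\mathcal N=2$ gauge theory, see \cite{OY} and
\cite{Ni}. For $\g=\fsl_2$, Khan \cite{Kh} has conjectured, on the basis of
computations in low spin, a closed description of this cohomology by two towers of
generators and a family of relations.\medskip

We settle this problem by proving a presentation with two towers of generators
(Theorem \ref{main}). The idea that two towers suffice is Khan's; our proof does not
depend on \cite{Kh}. We then go on to all reduced curves $t^2=g(z)$ (Theorem
\ref{curves}) and find that their Betti numbers do not depend on the singularities.
To our knowledge, neither theorem has been proved before.\medskip

Two observations drive the argument.\medskip

- The part of degree $n$ in $t$ of the Chevalley--Eilenberg complex is a complex of
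modules over the symmetric polynomials in $n$ variables. Such actions are familiar
from the theory of Weyl modules \cite{CP}. Away from the small diagonal the complex
factorizes, in the spirit of \cite{BD}, so that a new class can only live on that
diagonal.

- This complex has a minimal model that is free and has length $n$. An argument
modelled on the acyclicity lemma of Peskine and Szpiro \cite{PS} shows that there is
then no room for such a class, except in the two lowest degrees. These are handled by
invariant theory and by an Euler characteristic.\medskip

Here is the plan of the text.\medskip

Section 2 introduces the fields $X$ and $Y$ and their relations, and states the
theorem on the double line. We dualize it by means of symmetric polynomials with
vanishing conditions, following the method of Feigin and Stoyanovsky
\cite{FS}.\medskip

In Section 3, we build the minimal model and prove factorization. Two published
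theorems enter here, one due to Garland and Lepowsky \cite{GL}, the other to Teleman
\cite{Te1}.\medskip

Section 4 provides explicit cycles, which show that $X$ and $Y$ satisfy no further
relations, and determines the coinvariants. The Euler characteristic is evaluated in
Section 5, and the proof is completed in Section 6.\medskip

In Section 7, we deform the double line to the curves $t^2=g(z)$ and compute the
homology of the corresponding current algebras.

\section{Current algebra of the double line}

We work over $\C$ and set $\g=\fsl_2$, $\p=\g[z]$ and $\n=z\g[z]\simeq\p/\g$. The
irreducible $\g$-module of dimension $\lambda+1$ is denoted by $V(\lambda)$. We use
the standard basis $e,h,f$ of $\g$, as well as a basis $e_1,e_2,e_3$ with
$[e_i,e_j]=\sum_k\varepsilon_{ijk}e_k$, which is orthonormal for an invariant form
$\la-,-\ra$. The degree in $z$ is called the \emph{weight}. All $\p$-modules $N$ are
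sums of finite-dimensional $\g$-modules, and we write
$$C_*(N)=(\Lambda\n\ot N)_\g$$
for the Chevalley--Eilenberg complex of $\p$ relative to $\g$, and $H_*(N)$ for its
homology.\medskip

For $g\in\C[z]$, let
$$\fL_g=\g\ot\C[z,t]/(t^2-g)=\p\oplus t\p.$$
The relative chain coalgebra $C=\Lambda(\n\oplus t\p)_\g$ of $(\fL_g,\g)$ does not
depend on $g$; only its codifferential does. Until Section 7, we take $g=0$. Then
$$C=\bigoplus_{n\ge0}C(n),\qquad C(n)=C_*(M_n),\qquad M_n=\Lambda^n\p .$$
We abbreviate $H_a(M_n)$ to $H_a(n)$. This space lies in total degree $a+n$, and its
weight spaces are finite-dimensional. By the \emph{cohomology} $H$ of $(\fL_0,\g)$
we mean the graded dual of $\bigoplus_{a,n} H_a(n)$. The cohomology of all cochains
is the completion of $H$ with respect to the weight.\medskip

The graded dual of $C$ is the algebra of $\g$-invariants in the exterior algebra on
the coefficients of two $\g$-valued series
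$$c(x)=\sum_{j\ge1}c_jx^j,\qquad b(x)=\sum_{j\ge0}b_jx^j,$$
which evaluate the elements of $\n$ and of $t\p$, respectively, at $z=x$. Up to
sign, its differential is the odd derivation
$$Qc=\tfrac12[c,c],\qquad Qb=[c,b].$$
We denote by $b^i,c^i$ the components in the basis $(e_i)$, and by a prime the
derivative in $x$.

\begin{defi}
The fields $X(x)=\sum_{j\ge0}X_jx^j$ and $Y(x)=\sum_{j\ge0}Y_jx^j$ are
$$X=\la c',b\ra,\qquad Y=b^1b^2b^3=\tfrac16\la[b,b],b\ra .$$
\end{defi}

The cochain $X_j$ is even and has $(a,n)=(1,1)$ and weight $j+1$. The cochain $Y_j$
is odd and has $(a,n)=(0,3)$ and weight $j$.

\begin{prop}\label{relations}
The $X_j$ and $Y_j$ are cocycles, and the following relations hold in $H[[x]]$:
\begin{equation}\label{rel}
X^2=0,\qquad XY=0,\qquad XY'=0,\qquad YY'=0 .
\end{equation}
\end{prop}

\begin{proof}
We have $Qc'=[c,c']$, $Qb'=[c,b']+[c',b]$ and $Qc''=[c,c'']+[c',c']$. When $Q$ is
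applied to an invariant expression, the terms $[c,-]$ cancel. Hence $QX=QY=0$, and
$$Q\la c'',[b,b]\ra=\la[c',c'],[b,b]\ra=-2X^2 .$$
Since $b^iY=0$, we have $XY=0$ and $-XY'=X'Y=\la c',b'\ra Y$. For $Z=\la b,b'\ra$,
we get $QZ=-\la c',[b,b]\ra$. As $b^l[b,b]^i=2\delta_{li}Y$, it follows that
$$Q(Z^2)=2Z\,QZ=4\la c',b'\ra Y=-4XY' .$$
Finally, $YY'=0$, because every term of $Y'$ contains an undifferentiated $b^i$.
\end{proof}

Let $\cA$ be the free graded commutative algebra on even symbols $X_j$ and odd
symbols $Y_j$, $j\ge0$, divided by the coefficients of the four series in
(\ref{rel}).

\begin{theo}\label{main}
The natural homomorphism $\cA\to H$ is an isomorphism.
\end{theo}

We prove this in Section 6, in the following dual form. Let $\cA_{a,m}$ be the part
of $\cA$ of degree $a$ in the $X_j$ and degree $m$ in the $Y_j$. An element of its
graded dual is determined by its value on
\begin{equation}\label{product}
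X(x_1)\cdots X(x_a)\,Y(y_1)\cdots Y(y_m),
\end{equation}
which is a polynomial, symmetric in the $x_i$ and skew-symmetric in the $y_k$. The
relations (\ref{rel}) say that this polynomial vanishes for $x_1=x_2$, and vanishes
to second order for $x_1=y_1$ and for $y_1=y_2$. In view of the symmetries, the
graded dual of $\cA_{a,m}$ is therefore
$$I_{a,m}=D_{a,m}\cdot\C[x_1,\ldots,x_a]^{S_a}\ot\C[y_1,\ldots,y_m]^{S_m},\qquad
D_{a,m}=\Delta(x)^2\,\Delta(y)^3\prod_{i,k}(x_i-y_k)^2,$$
where $\Delta$ is the Vandermonde determinant. A polynomial of degree $\delta$ in
$I_{a,m}$ has weight $\delta+a$, so that $D_{a,m}$ has weight
$a^2+2am+3\binom m2$.

Set $I_a(n)=I_{a,m}$ if $n=a+3m$ with $m\ge0$, and $I_a(n)=0$ otherwise. Pairing
with (\ref{product}) defines the transpose
$$\Phi:H_a(n)\longrightarrow I_a(n)$$
of $\cA\to H$. Theorem \ref{main} asserts that $\Phi$ is bijective for all $a$ and
$n$.\medskip

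As usual, we write $(\alpha)_k=\prod_{j=0}^{k-1}(1-\alpha q^j)$, for $0\le k\le\infty$.

\begin{cor}
The classes $X_{i_1}\cdots X_{i_a}Y_{j_1}\cdots Y_{j_m}$ with
$i_s-i_{s+1}\ge2$, $i_a\ge2m$ and $j_s-j_{s+1}\ge3$ form a basis of $H$. If $u$
counts the cohomological degree, $\tau$ the degree in $t$, and $q$ the weight, the
Poincar\'e series of $H$ is
$$\sum_{a,m\ge0}u^{2a+3m}\,\tau^{a+3m}\,\frac{q^{a^2+2am+3\binom m2}}{(q)_a(q)_m}.$$
\end{cor}

\begin{proof}
The listed indices are exactly the lexicographically leading exponents of the nonzero
elements of $I_{a,m}$. The series is that of $\bigoplus I_{a,m}$.
\end{proof}

We will need a module structure. Identify $M_n$ with the space of skew-symmetric
elements of $\g^{\ot n}[z_1,\ldots,z_n]$, on which $v\ot\varphi\in\p$ acts by
$\sum_i\varphi(z_i)\,\mathrm{ad}(v)^{(i)}$. This action commutes with multiplication
by
$$R_n=\C[z_1,\ldots,z_n]^{S_n}.$$
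The $R_n$-module $M_n$ is a graded direct summand of a free module of finite rank, so
it is itself free of finite rank. Thus $C(n)$ is a complex of $R_n$-modules.

\begin{lem}\label{linear}
Let $n=a+3m$, and let the power sum $p_j\in R_n$ act on $I_{a,m}$ as multiplication
by $p_j(x)+3p_j(y)$. Then $\Phi$ is $R_n$-linear, and $I_{a,m}$ is a finitely
generated $R_n$-module of projective dimension $2m$.
\end{lem}

\begin{proof}
The power sum $p_j$ acts on $\Lambda\p$ as the derivation that extends multiplication
by $z^j$. Its transpose multiplies $b(x)$ by $x^j$. It therefore multiplies $X(x)$ by
$x^j$ and $Y(y)$ by $3y^j$, whence the linearity.

As a module, $I_{a,m}$ is isomorphic to a polynomial ring in $a+m$ variables. This
ring is finite over $R_n$, since the coefficients of $\prod_i(z-x_i)\prod_k(z-y_k)^3$
come from $R_n$. So $I_{a,m}$ is a graded Cohen--Macaulay module of dimension $a+m$,
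and the Auslander--Buchsbaum formula gives $\pd I_{a,m}=n-a-m=2m$.
\end{proof}

\section{Minimal model and factorization}

Let us recall the two results that we borrow.\medskip

\noindent\textbf{(GL)} (Garland and Lepowsky \cite{GL}.) For every $k\ge0$, the
homology $H_k(\n,\C)$ is isomorphic to $V(2k)$ as a $\g$-module and is concentrated
in weight $\binom{k+1}2$.\medskip

\noindent\textbf{(T)} (Teleman \cite{Te1}, the case of the trivial representation of
the loop algebra.) Let $w_1,\ldots,w_r\in\C$ be distinct, and let
$V(\lambda_i)(w_i)$ be the $\p$-module obtained from $V(\lambda_i)$ by evaluation at
$w_i$. Then the relative cohomology
$H^*(\p,\g;\bigotimes_iV(\lambda_i)(w_i))$ is nonzero in at most one degree.

\begin{prop}\label{minimal}
Let $N$ be a $\p$-module with a commuting action of a commutative ring $R$. Then
$C_*(N)$ is $R$-linearly homotopy equivalent to a complex $F_*(N)$ with terms
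$$F_k(N)=(V(2k)\ot N)_\g .$$
If $N$ is graded by weight, the equivalence preserves weights, where $V(2k)$ is
placed in weight $\binom{k+1}2$.
\end{prop}

\begin{proof}
The differential of $C_*(N)$ is $d_0\ot1+\delta$, where $d_0$ is the differential of
$\Lambda\n$ and $\delta$ comes from the action of $\n$ on $N$. Split
$(\Lambda\n,d_0)$ into its homology and a contractible complex, compatibly with $\g$
and with the weight. The contracting homotopy preserves the weight of the factor
$\Lambda\n$, whereas $\delta$ lowers it strictly. Their composite is thus locally
nilpotent, and the homological perturbation lemma \cite{Br} applies. All maps involved
are $R$-linear, and (GL) identifies the terms.
\end{proof}

\begin{rem}\label{length}
The complex $F_*(M_n)$ consists of graded free $R_n$-modules of finite rank. The
largest eigenvalue of $h$ on $M_n$ is $2n$, with eigenspace
$\Lambda^n(e\,\C[z])\simeq\Delta(z)R_n$. Hence $F_k(M_n)=0$ for $k>n$, and
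$F_n(M_n)$ has rank one.
\end{rem}

For a finite-dimensional $\p$-module $N$, we set
$H^*(N)=H^*(\p,\g;N)=H_*(N^*)^*$. It is finite-dimensional, by Proposition
\ref{minimal}.

\begin{prop}\label{cup}
Let $N'$ and $N''$ be finite-dimensional $\p$-modules, annihilated by $\varphi'\p$ and
$\varphi''\p$ respectively, where $\varphi',\varphi''\in\C[z]$ are nonzero and
coprime. Then the cup product $H^*(N')\ot H^*(N'')\to H^*(N'\ot N'')$ is bijective.
\end{prop}

\begin{proof}
By the long exact sequences and the five lemma, we may assume that $N'$ and $N''$ are
irreducible. They are then tensor products of evaluation modules at the roots of
$\varphi'$ and of $\varphi''$. So it suffices to show that, for
$N=\bigotimes_iV(\lambda_i)(w_i)$ with distinct $w_i$, the cup product
$$\bigotimes_iH^*\big(V(\lambda_i)(w_i)\big)\longrightarrow H^*(N)$$
is bijective.

By Proposition \ref{minimal}, the Euler characteristic of $H^*(N)$ is
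$\sum_k(-1)^k[N:V(2k)]$. This is the trace on $N$ of
$\mathrm{diag}(\sqrt{-1},-\sqrt{-1})\in SL_2$, as that element has trace $(-1)^k$ on
$V(2k)$ and trace $0$ on $V(2k+1)$. The trace is multiplicative. In view of (T), both
sides therefore vanish if some $\lambda_i$ is odd, and both have dimension one if
$\lambda_i=2k_i$ for all $i$. In the latter case, we must exhibit a nonzero product.

We have $\p=\g\ltimes(z-w_i)\p$. So (GL) provides a nonzero $\g$-equivariant cocycle
$\gamma_i:\Lambda^{k_i}(\p/\g)\to V(2k_i)$, homogeneous of degree $\binom{k_i+1}2$ in
$z-w_i$. In this degree, the eigenspace of $h$ for the eigenvalue $2k_i$ is spanned by
$e(z-w_i)\wedge\ldots\wedge e(z-w_i)^{k_i}$. Consequently,
$$\gamma_i(e\varphi_1\wedge\ldots\wedge e\varphi_{k_i})
=\det\big(\varphi_j^{(l)}(w_i)\big)_{1\le j,l\le k_i}\;v_i,$$
where $v_i\neq0$ is a highest weight vector. Let $K=\sum_i k_i$. By Hermite
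interpolation, there are polynomials $\varphi_1,\ldots,\varphi_K$ that vanish at all
the $w_i$ and for which the $K\times K$ matrix of the $\varphi_j^{(l)}(w_i)$,
$1\le l\le k_i$, is invertible. The $e\varphi_j$ span an abelian subalgebra that acts
trivially on $N$, so that its cochain complex has zero differential. The restriction
of $\prod_i\gamma_i$ to this subalgebra is nonzero. Hence $\prod_i\gamma_i$ is not a
coboundary.
\end{proof}

The closed points of $\Spec R_n$ are the unordered $n$-tuples of complex numbers. The
\emph{small diagonal} consists of the tuples whose entries are all equal; it has
codimension $n-1$. For $n=n'+n''$, the coproduct of $C$, which is the transpose of
the product of cochains, induces a map
$$\kappa_{n',n''}:H_*(n)\to H_*(n')\ot H_*(n'').$$
It is linear with respect to the inclusion $R_n\subset R_{n'}\ot R_{n''}$.

\begin{prop}\label{support}
An $R_n$-submodule $K\subset H_*(n)$ that is annihilated by all the
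$\kappa_{n',n''}$ with $n',n''\ge1$ is supported on the small diagonal.
\end{prop}

\begin{proof}
Fix $n'$ and $n''$. Set $R'=R_{n'}\ot R_{n''}$, $\rho=\prod_{i\le n'<j}(z_i-z_j)$ and
$S=R'[1/\rho]$. The ring $S$ is \'etale over $R_n$. The image of $\Spec S$ consists of
the tuples that split into two disjoint parts of sizes $n'$ and $n''$. As $n'$
varies, these images cover the complement of the small diagonal. So we need only show
that $K\ot_{R_n}S=0$.

The algebra $\C[z_1,\ldots,z_n]\ot_{R_n}S$ is a product of copies of
$\C[z_1,\ldots,z_n][1/\rho]$, one for each choice of the $n'$ entries that make up the
first part. The group $S_n$ permutes these copies transitively, with stabilizer
$S_{n'}\times S_{n''}$. When tensoring with $\g^{\ot n}$ and taking skew-symmetric
elements, we find that the coproduct induces an isomorphism of $\p$-modules
$$M_n\ot_{R_n}S\;\simeq\;(M_{n'}\ot M_{n''})[1/\rho].$$
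Now consider the chain map
\begin{equation}\label{AW}
C_*(M_{n'}\ot M_{n''})[1/\rho]\longrightarrow\big(C(n')\ot C(n'')\big)[1/\rho]
\end{equation}
given by the coproduct of $\Lambda\n$. By Proposition \ref{minimal}, both sides are
homotopy equivalent to bounded complexes of finitely generated projective
$S$-modules. So (\ref{AW}) is a quasi-isomorphism as soon as its reduction modulo
every maximal ideal of $S$ is one.

Such an ideal is given by two coprime monic polynomials $\varphi',\varphi''$, whose
roots are the two parts of the tuple. The corresponding fibre of $M_{n'}$ is
finite-dimensional. It is annihilated by $\varphi'\p$, because
$\prod_{i\le n'}(z-z_i)\in R_{n'}[z]$ vanishes at $z=z_1,\ldots,z_{n'}$. The same holds
for $M_{n''}$ and $\varphi''$. The reduction of (\ref{AW}) is thus the transpose of
a cup product to which Proposition \ref{cup} applies.

As $S$ is flat over $R_n$ and over $R'$, we conclude that $\kappa_{n',n''}$ induces
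an isomorphism
$$H_*(n)\ot_{R_n}S\;\simeq\;\big(H_*(n')\ot H_*(n'')\big)[1/\rho].$$
This isomorphism annihilates the submodule $K\ot_{R_n}S$, which is therefore zero.
\end{proof}

\section{Explicit cycles and coinvariants}

In this section, we identify $\Lambda^k\C[z]$ with the skew-symmetric polynomials in
$k$ variables, by sending $\varphi_1\wedge\ldots\wedge\varphi_k$ to
$\det(\varphi_i(z_j))$. It is a free $R_k$-module with generator $\Delta$.

\begin{prop}\label{onto}
The map $\Phi:H_a(n)\to I_a(n)$ is surjective.
\end{prop}

\begin{proof}
Let $n=a+3m$ and consider the subspace
$$M'=\Lambda^m(e\,\C[z])\ot\Lambda^m(f\,\C[z])\ot\Lambda^{a+m}(h\,\C[z])\subset M_n .$$
With variables $u$, $v$, $w$ for the three factors, $M'$ is free with generator
$\Delta(u)\Delta(v)\Delta(w)$ over
$$T=\C[u]^{S_m}\ot\C[v]^{S_m}\ot\C[w]^{S_{a+m}} .$$
The element $hz^j$ acts on $M'$ as multiplication by $2(p_j(u)-p_j(v))$. Hence
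$\Lambda(hz\,\C[z])\ot M'$ is a Koszul complex over $T$, and it maps to $C(n)$.

Since $\C[u]^{S_m}=\C[p_1(u),\ldots,p_m(u)]$, there are
$\gamma_{ij}\in\C[u]^{S_m}\ot\C[v]^{S_m}$ such that
\begin{equation}\label{newton}
p_{m+i}(u)-p_{m+i}(v)=\sum_{j=1}^m\gamma_{ij}(u,v)\big(p_j(u)-p_j(v)\big),
\qquad 1\le i\le a .
\end{equation}
Set $\xi_i(z)=z^{m+i}-\sum_j\gamma_{ij}z^j\in T[z]$. By (\ref{newton}), each $h\xi_i$
is a Koszul cycle. So, for any $P\in T$,
$$\alpha=h\xi_1\wedge\ldots\wedge h\xi_a\ot\Delta(u)\Delta(v)\Delta(w)\,P(u;v;w)$$
is a cycle.

On chains of this type, $X(x)$ reduces to a nonzero multiple of the product of the
$h$-components of $c'(x)$ and $b(x)$. The cochain $Y(y)$ is a nonzero multiple of the
product of the $e$-, $f$- and $h$-components of $b(y)$. Pairing with (\ref{product})
thus substitutes $u=v=y$ and $w=(x,y)$, and, up to a nonzero constant,
$$\Phi(\alpha)=\det\big(\xi_i'(x_l)\big)\big|_{u=v=y}\;\Delta(y)^2\,\Delta(x,y)\,P(y;y;x,y).$$
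Differentiate (\ref{newton}) with respect to $u_k$ and set $u=v=y$. This gives
$\xi_i'(y_k)=0$. So, for $u=v=y$, the polynomial $\xi_i'$ is the product of
$\prod_k(z-y_k)$ and a polynomial of degree $i-1$ with leading coefficient $m+i$. The
determinant is therefore a nonzero constant times $\Delta(x)\prod_{l,k}(x_l-y_k)$,
and $\Phi(\alpha)$ is a nonzero constant times $D_{a,m}\,P(y;y;x,y)$.

The polynomials $P(y;y;x,y)$ form an algebra that contains $p_j(y)$ and
$p_j(x)+p_j(y)$ for all $j$. This algebra is $\C[x]^{S_a}\ot\C[y]^{S_m}$.
\end{proof}

\begin{lem}\label{torus}
Let $W$ be a vector space with a basis of $r\ge2$ elements, and let $\ft\subset\fsl(W)$
be the diagonal subalgebra. Denote by $b^i(y)$ the $i$-th coordinate of the
evaluation of $W[z]$ at $y$, and set $\omega(y)=b^1(y)\cdots b^r(y)$. Then
$$\ft[z]\cdot\Lambda(W[z])=\fsl(W)[z]\cdot\Lambda(W[z]),$$
and this space is the common kernel of the products $\omega(y_1)\cdots\omega(y_k)$,
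$k\ge0$.
\end{lem}

\begin{proof}
The space $\Lambda(W[z])$ is the direct sum of the
$\Lambda^{k_1}\C[z]\ot\ldots\ot\Lambda^{k_r}\C[z]$. If the $k_i$ are not all equal,
some element of $\ft$ acts on this summand by a nonzero scalar, and all the products
vanish on it.

If $k_1=\ldots=k_r=k$, the summand is free of rank one over $R_k^{\ot r}$. The algebra
$\ft[z]$ acts by linear combinations of differences of corresponding power sums in
the $r$ sets of variables. These differences generate the kernel of the
multiplication $R_k^{\ot r}\to R_k$. On the other hand, pairing with
$\omega(y_1)\cdots\omega(y_k)$ amounts, up to sign, to setting all $r$ sets of
variables equal to $y$.

So $\ft[z]\cdot\Lambda(W[z])$ is the common kernel. That kernel contains
$\fsl(W)[z]\cdot\Lambda(W[z])$, because $\omega(y)$ is $\fsl(W)[z]$-invariant.
\end{proof}

\begin{prop}\label{zero}
The map $\Phi:H_0(n)\to I_0(n)$ is injective.
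\end{prop}

\begin{proof}
Let $M=\Lambda\p$, so that $\bigoplus_nH_0(n)=M/\p M$. Let $W$ be the plane spanned by
$e_1$ and $e_2$. The operator $\mathrm{ad}\,e_3$ kills $e_3$, and its restriction to
$W$ spans the diagonal subalgebra of $\fsl(W)$ with respect to an eigenbasis. As
$M=\Lambda(W[z])\ot\Lambda(e_3\C[z])$, Lemma \ref{torus} with $r=2$ shows that $\p M$
contains $\fsl(W)[z]\cdot M$. The same holds for the plane spanned by $e_2$ and $e_3$.

Hence $\p M\supset\ft[z]\cdot M$, where $\ft\subset\fsl(\g)$ is now the diagonal
subalgebra for the basis $e_1,e_2,e_3$. By Lemma \ref{torus} with $r=3$, the space
$\ft[z]\cdot M$ is the common kernel of the products $Y(y_1)\cdots Y(y_k)$.
\end{proof}

\section{Euler characteristic}

We denote by $\dim_q$ the generating series of the dimensions of the weight spaces.

\begin{prop}\label{euler}
For every $n$, we have
$\sum_a(-1)^a\dim_qH_a(n)=\sum_a(-1)^a\dim_qI_a(n)$.
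\end{prop}

\begin{proof}
Multiply the two sides by $(-\tau)^n$ and sum over $n$. This gives two series
$L(\tau)$ and $J(\tau)$ with constant term $1$, which converge for $0<|q|<1$. We show
that both satisfy
\begin{equation}\label{qdiff}
G(\tau)=(1-\tau)\Big[(1+\tau+\tau^2+q\tau^2)\,G(q\tau)
+q\tau(1-q\tau^2)(1-q^2\tau^2)\,G(q^2\tau)\Big].
\end{equation}
This suffices, since (\ref{qdiff}) expresses $(1-q^n)$ times the $n$-th coefficient of
$G$ in terms of the preceding ones.\medskip

1. The signed character of $\Lambda\p$ is
$(\tau)_\infty(\tau s)_\infty(\tau/s)_\infty$, where $s$ corresponds to the positive
root. The multiplicity of $V(2k)$ in a character is the coefficient of $s^k$ minus
that of $s^{k+1}$. Set
$$\vartheta(s)=\sum_{k\in\mathbb Z}(-1)^kq^{\binom k2}s^k,\qquad
w_\tau(s)=\vartheta(s)(\tau s)_\infty(\tau/s)_\infty,\qquad
\mu_j(\tau)=\CT\big(s^jw_\tau(s)\big),$$
where $\CT$ is the constant term in $s$. Proposition \ref{minimal} then yields
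$L(\tau)=(\tau)_\infty\,\mu_0(\tau)$.

From $\vartheta(qs)=\vartheta(1/s)=-s^{-1}\vartheta(s)$, we get $\mu_{-1}=-\mu_0$ and
$$s(1-\tau s)\,w_\tau(qs)=-\big(1-\tau/(qs)\big)\,w_\tau(s).$$
The constant term of this equation reads
$\tau\mu_2(\tau)=q\mu_1(\tau)+q(q+\tau)\mu_0(\tau)$. We use it with $q\tau$ in place of
$\tau$, together with $w_\tau=(1+\tau^2-\tau s-\tau/s)\,w_{q\tau}$, and obtain
\begin{align*}
\mu_0(\tau)&=(1+\tau+\tau^2)\,\mu_0(q\tau)-\tau\,\mu_1(q\tau),\\
\mu_1(\tau)&=\tau^2\mu_1(q\tau)-(\tau+q+q\tau)\,\mu_0(q\tau).
\end{align*}
Hence $\mu_1(\tau)=-\tau\mu_0(\tau)+(1+\tau)(\tau^2-q)\,\mu_0(q\tau)$. Substituting
this, at $q\tau$, into the first line gives
$$\mu_0(\tau)=(1+\tau+\tau^2+q\tau^2)\,\mu_0(q\tau)
+q\tau(1+q\tau)(1-q\tau^2)\,\mu_0(q^2\tau).$$
After multiplication by $(\tau)_\infty$, this is (\ref{qdiff}) for $L$.\medskip

2. Set $\Psi(\beta,x)=\sum_{k\ge0}q^{k^2}x^k(\beta)_k/(q)_k$. Grouping the terms with
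$a+m=k$ and applying the finite $q$-binomial theorem, we find
\begin{equation}\label{single}
J(\tau)=\sum_{a,m\ge0}(-1)^m\tau^{a+3m}\frac{q^{a^2+2am+3\binom m2}}{(q)_a(q)_m}
=\Psi(\tau^2/q,\tau).
\end{equation}
Let $u_k=q^{k^2}\tau^k(q\tau^2)_k/(q)_k$ and
$\nu_j=\sum_ku_kq^{jk}=\Psi(q\tau^2,q^j\tau)$. Then $J(q\tau)=\nu_1$. The relation
$(1-q^{k+1})u_{k+1}=\tau q^{2k+1}(1-q^{k+1}\tau^2)u_k$ implies
\begin{equation}\label{nu}
\nu_j-\nu_{j+1}=\tau q^{j+1}\big(\nu_{j+2}-q\tau^2\nu_{j+3}\big).
\end{equation}
A shift of the summation index shows that
$$q\tau(1-q\tau^2)(1-q^2\tau^2)J(q^2\tau)=\sum_k(1-q^k)(1-q^{k+1}\tau^2)u_k
=\nu_0-(1+q\tau^2)\nu_1+q\tau^2\nu_2 .$$
For $G=J$, the right-hand side of (\ref{qdiff}) is thus
\begin{equation}\label{rhs}
(1-\tau)\big[\nu_0+(\tau+\tau^2)\nu_1+q\tau^2\nu_2\big].
\end{equation}
On the other hand, $(\beta)_k=(q\beta)_k-\beta(1-q^k)(q\beta)_{k-1}$ gives
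$\Psi(\beta,x)=\Psi(q\beta,x)-q\beta x\,\Psi(q\beta,q^2x)$. Two applications of this
rule to (\ref{single}) lead to
$$J(\tau)=\nu_0-(1+q)\tau^3\nu_2+q^3\tau^6\nu_4 .$$
By (\ref{nu}) for $j=1$ and $j=0$, we have
$q^3\tau^6\nu_4=\tau(q\tau\nu_2-\nu_0+\nu_1)-\tau^3(\nu_1-\nu_2)$. So $J(\tau)$ equals
(\ref{rhs}).
\end{proof}

\begin{rem}
For $\tau=q$, Equation (\ref{single}) reduces to $\sum_{k\ge0}q^{k(k+1)}$, the
well-known Schur index of pure $SU(2)$ gauge theory.
\end{rem}

\section{Proof of the presentation theorem}

We can now prove Theorem \ref{main}.

\begin{proof}
We show by induction on $n$ that $\Phi:H_a(n)\to I_a(n)$ is bijective for all $a$. For
$n=0$, Proposition \ref{minimal} gives $H_*(0)=\C$. Let $n\ge1$. By Proposition
\ref{onto}, $\Phi$ is surjective. Denote by $K_a\subset H_a(n)$ its kernel, which is an
$R_n$-submodule by Lemma \ref{linear}. Write $F_k=F_k(M_n)$. By Remark \ref{length},
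$K_a=0$ for $a>n$.\medskip

1. \emph{Support.} If $n=n'+n''$ with $n',n''\ge1$, the induction hypothesis says
that the graded duals of $H_*(n')$ and $H_*(n'')$ are spanned by monomials in the $X_j$
and $Y_j$. An element of $K_a$ pairs to zero with any product of two such monomials,
so that it is annihilated by $\kappa_{n',n''}$. By Proposition \ref{support}, every
associated prime of $K_a$ has height at least $n-1$.\medskip

2. \emph{Degree $n$.} The module $H_n(n)$ is the kernel of $F_n\to F_{n-1}$, and it is
nonzero, since it surjects onto $I_{n,0}\simeq R_n$. As $F_n$ is free of rank one and
$F_{n-1}$ is torsion-free, the map $F_n\to F_{n-1}$ vanishes. So $\Phi$ is a surjection
between free modules of rank one, and $K_n=0$.\medskip

3. \emph{Degrees $2\le a\le n-1$.} Let $B_a\subset F_a$ be the module of boundaries
and set $E_a=F_a/B_a$. We have the exact sequences
$$0\to H_a(n)\to E_a\to B_{a-1}\to0,\qquad 0\to B_{a-1}\to F_{a-1}\to E_{a-1}\to0 .$$
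We prove by descending induction on $a$ that $\pd E_a\le n-a$ and $K_a=0$. By Item 2,
$E_{n-1}=F_{n-1}$ is free, so the first claim holds for $a=n-1$.

Assume that $\pd E_a\le n-a$, with $2\le a\le n-1$. By the Auslander--Buchsbaum
formula, every associated prime of $E_a$ has height at most $n-a\le n-2$. Since
$K_a\subset E_a$, Item 1 forces $K_a=0$. Hence $H_a(n)\simeq I_a(n)$. This module is
zero unless $n-a=3m$ with $m\ge1$, and in that case its projective dimension is
$2m\le n-a-1$, by Lemma \ref{linear}. The first exact sequence now gives
$\pd B_{a-1}\le n-a$, and the second gives $\pd E_{a-1}\le n-a+1$. The induction
therefore continues.\medskip

4. \emph{Degrees $0$ and $1$.} Proposition \ref{zero} says that $K_0=0$. As $\Phi$ is
surjective, Proposition \ref{euler} says that $\sum_a(-1)^a\dim_qK_a=0$. Only the term
$a=1$ is left, and so $K_1=0$.
\end{proof}

\section{Reduced double covers}

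We now let $g$ be arbitrary and compute $H_*(\fL_g,\g)$. A nonzero constant $g$
gives $\fL_g\simeq\p\times\p$, and we leave this case aside. In all cases, the
absolute homology of $\fL_g$ is $H_*(\g)\ot H_*(\fL_g,\g)$, because evaluation at a
point of the curve retracts $\fL_g$ onto $\g$.

\begin{theo}\label{curves}
Let $g\in\C[z]$ have degree $N\ge1$. Then $H_i(\fL_g,\g)=0$ for odd $i$, and
$$\dim H_{2k}(\fL_g,\g)=\binom{k+N-2}{k}.$$
If $g=z^N$, and if $z$ and $t$ are given the degrees $2$ and $N$, the graded dimension
of $H_{2k}(\fL_g,\g)$ is
$$q^{2k^2+Nk}\sum_{N-2\ge\beta_1\ge\ldots\ge\beta_k\ge0}q^{2(\beta_1+\ldots+\beta_k)} .$$
\end{theo}

\subsection{Reduction to a complex of polynomials}

The codifferential of $C$ for $\fL_g$ is $d+d_g$. Here $d$ is the codifferential for
$\fL_0$, and $d_g$ comes from the bracket $[tu,tv]=g[u,v]$ and lowers $n$ by two. This
makes $C$ a double complex. In each total degree only finitely many $n$ occur, so
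there is a convergent spectral sequence
\begin{equation}\label{ss}
H\big(H(C,d),d_g\big)\;\Longrightarrow\;H_*(\fL_g,\g).
\end{equation}
The transpose $Q_g$ of $d_g$ is the odd derivation with $Q_gb=0$ and
$Q_gc'=\frac12(g\,[b,b])'$, where $g=g(x)$. Since $\la[b,b],b\ra=6Y$ and
$\la[b,b'],b\ra=2Y'$, we obtain
\begin{equation}\label{Qg}
Q_gX=2g\,Y'+3g'\,Y,\qquad Q_gY=0 .
\end{equation}

Introduce odd variables $\theta_1,\ldots,\theta_k$ and set
$$\Omega_k=\big(\C[x_1,\ldots,x_k]\ot\Lambda[\theta_1,\ldots,\theta_k]\big)^{S_k},
\qquad W_k=\Delta(x_1,\ldots,x_k)^2\,\Omega_k .$$

\begin{prop}\label{superfield}
Pairing with $\prod_{i=1}^k\big(X(x_i)+\theta_iY(x_i)\big)$, $k\ge0$, is an isomorphism
of $H(C,d)$ onto $\bigoplus_kW_k$. The part of $W_k$ of degree $m$ in the $\theta_i$
lies in total degree $2k+m$. Up to a sign that depends only on this degree, $d_g$
becomes
$$\partial=\sum_{i=1}^k\Big(2g(x_i)\frac{\partial}{\partial x_i}+3g'(x_i)\Big)
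\frac{\partial}{\partial\theta_i}.$$
\end{prop}

\begin{proof}
Let $k=a+m$. An element of $\Omega_k$ of degree $m$ in the $\theta_i$ is determined by
its coefficient of $\theta_{a+1}\cdots\theta_k$. This coefficient is an arbitrary
polynomial that is symmetric in $x=(x_1,\ldots,x_a)$ and skew-symmetric in
$y=(x_{a+1},\ldots,x_k)$. Since $D_{a,m}=\Delta(x,y)^2\Delta(y)$, the corresponding
part of $W_k$ is $I_{a,m}$. The first claim is thus Theorem \ref{main}, and the total
degree is $2a+3m=2k+m$. The factors $X(x_i)+\theta_iY(x_i)$ are even, so the formula
for $\partial$ follows from (\ref{Qg}).
\end{proof}

\subsection{Homology of the polynomial complex}

\begin{proof}[Proof of Theorem \ref{curves}]
After rescaling $t$, we may assume that $g$ is monic. Set
$\eta_i=x_i^{1-N}\theta_i$. Every monomial in the $x_i$ and $\theta_i$ can be written
as $x^\gamma\eta_{i_1}\cdots\eta_{i_m}$, with $\gamma\in\mathbb N^k$ and
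$\gamma_{i_s}\ge N-1$. We call $\gamma$ its \emph{exponent}, and we order exponents
first by $|\gamma|=\sum_i\gamma_i$ and then lexicographically. This order is compatible
with addition, and each exponent has only finitely many predecessors. Modulo terms of
smaller exponent, $\partial$ acts on the monomials of exponent $\gamma$ as
\begin{equation}\label{lead}
\sum_i\big(2(\gamma_i-N+1)+3N\big)\frac{\partial}{\partial\eta_i}.
\end{equation}
So the exponents define an increasing filtration of the complex $W_k$. Let us compute
its graded pieces.

The largest exponent $\beta$ of a nonzero $\omega\in\Omega_k$ is weakly decreasing.
The part of $\omega$ of exponent $\beta$ is $x^\beta\zeta$, where $\zeta$ lies in the
exterior algebra on the $\eta_i$ with $\beta_i\ge N-1$ and is invariant under the
stabilizer of $\beta$ in $S_k$. Conversely, symmetrization shows that all such pairs
$(\beta,\zeta)$ occur.

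Call \emph{block} a set $B=\{i:\beta_i=j\}$ that is nonempty and has $j\ge N-1$. The
invariants of the symmetric group of $B$ in $\Lambda[\eta_i:i\in B]$ are spanned by $1$
and $\eta_B=\sum_{i\in B}\eta_i$. Hence $\zeta$ ranges over the exterior algebra on the
$\eta_B$.

The leading monomial of $\Delta^2$ is $x^\varrho$, with $\varrho=(2k-2,\ldots,2,0)$.
The nonzero graded pieces of $W_k$ are therefore the spaces
$$x^{\beta+\varrho}\,\Lambda[\eta_B:B\text{ a block of }\beta],\qquad
\beta_1\ge\ldots\ge\beta_k\ge0 .$$
By (\ref{lead}), the differential of such a piece is the derivation that sends
$\eta_B$ to the number
$$\sum_{i\in B}\big(2(\beta_i+\varrho_i-N+1)+3N\big)>0 .$$
So the piece is acyclic if $\beta$ has a block. Otherwise, all $\beta_i\le N-2$, and
the piece is one-dimensional and has degree zero in the $\theta_i$.

It follows that $H(W_k,\partial)$ is concentrated in degree zero in the $\theta_i$,
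that is, in total degree $2k$. It has a basis indexed by the sequences
$N-2\ge\beta_1\ge\ldots\ge\beta_k\ge0$, of which there are $\binom{k+N-2}k$. The
left-hand side of (\ref{ss}) thus lies in even degrees, and the spectral sequence
collapses.

Finally, the basis element indexed by $\beta$ has degree $k$ in $t$ and degree
$|\beta|+k(k-1)+k=|\beta|+k^2$ in $z$. For $g=z^N$, all maps respect the grading in
which $z$ and $t$ have degrees $2$ and $N$, and we get the stated formula.
\end{proof}

\begin{rem}
If $g$ has simple roots, the curve $\Sigma:t^2=g(z)$ is smooth and its first Betti
number is $N-1$. By \cite{FGT}, the relative cohomology is then the polynomial algebra
on $N-1$ classes of degree two, in agreement with Theorem \ref{curves}. The theorem
shows that the Betti numbers do not jump when roots of $g$ collide. The product,
however, does change. For $g=z^N$, $N\ge2$, the lowest class in $H^2$ has degree $N+2$,
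while $H^4$ starts in degree $2N+8$. That class therefore squares to zero. As
$\dim H^4=\dim\mathrm{Sym}^2H^2$, the cohomology is not generated by $H^2$.
\end{rem}

\begin{rem}
The restriction to $\fsl_2$ and to double covers is essential to our proof, which
relies on the minimal model having length $n$ over a base of dimension $n$. We make no
claim about Lie algebras of higher rank or about $\fsl_2\ot\C[x,y]$.
\end{rem}

\end{document}
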